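\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{Monochromatic Sums and Products without Commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hindman conjectured that every finite coloring of the naturals admits $n$ numbers whose subset sums and subset products all have one color. Alweiss proved this over the rationals, and a recent preprint of OpenAI proves it over the naturals. We prove a noncommutative version. In every finite coloring of a noncommutative division ring there are pairwise noncommuting $x_1,\dots,x_n$ whose subset sums and ordered subset products have one color. In a finite-dimensional algebra over an infinite field, such tuples are Zariski dense. Our main argument works in any ring that is not covered by finitely many translates of its set of nonunits. It needs no scalars, and it uses the Hales--Jewett theorem in place of the polynomial van der Waerden theorem.
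\end{abstract}

\section{Introduction}

Schur's theorem \cite{schur} says that the pattern $\{x,y,x+y\}$ is \emph{partition regular}: every finite coloring of $\N$ has a monochromatic copy of it. Folkman's theorem (see \cite{grs}) extends this to the subset sums of $n$ numbers, and Hindman \cite{fsum} extended it to infinite sequences. These theorems hold in every semigroup, commutative or not, provided that each product is written in increasing order of its indices. So in any ring, addition and multiplication each have a Folkman theorem of their own.

It is much harder to treat the two operations together. The infinite statement fails in $\N$ \cite{pairwise}. Hindman \cite{hindman} conjectured the finite one, namely that for every $n$ the subset sums and subset products of $x_1,\dots,x_n$ form a partition regular pattern. Moreira \cite{moreira} proved that $\{x,x+y,xy\}$ is partition regular over $\N$. The case $n=2$ was proved in large prime fields by Green and Sanders \cite{gs}, and over $\Q$ by Bowen and Sabok \cite{bs}. Alweiss \cite{alweiss} then proved the statement over $\Q$ for every $n$. Hunter \cite{hunter} reworked this proof and announced an extension to all sums of products over disjoint sets of indices. The conjecture over $\N$ is proved in a recent preprint of OpenAI \cite{openai}.

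These results concern commutative rings. Tao and Yang \cite{ty} studied sum-product patterns in noncommutative semirings with two colors, but we know of no noncommutative analogue of Alweiss's theorem. To ask for one, we must say which solutions count. The rational quaternions contain $\Q$, so they contain monochromatic sums and products for a reason that has nothing to do with quaternions. We want solutions that do not lie in a commutative subring, and ideally solutions in general position.

For $S=\{i_1<\dots<i_t\}$ write $x_S=x_{i_1}\cdots x_{i_t}$, and put $x_\emptyset=1$. We prove the following.

\begin{theorem}\label{thm:division}
Let $D$ be an infinite division ring, colored with finitely many colors, and let $n\ge2$. There are nonzero $x_1,\dots,x_n\in D$ such that the elements $\sum_{i\in S}x_i$ and $x_S$, for nonempty $S\subseteq[n]$, all have the same color. If $D$ is not commutative, we can also require that $x_ix_j\ne x_jx_i$ for all $i\ne j$.
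\end{theorem}

There is no assumption on the characteristic or on the center of $D$. Theorem~\ref{thm:division} is a special case of Theorem~\ref{thm:general} below, which gives a larger pattern in every ring with \emph{many units}. By this we mean a ring in which every finite set has a translate consisting of units. For finite-dimensional algebras we also allow the products in a sum to interleave.

\begin{theorem}\label{thm:algebra}
Let $R$ be a finite-dimensional algebra over an infinite field, for example $M_d(\Q)$ or the rational quaternions, and let $R$ be finitely colored. For every $n$, there is a Zariski dense set of tuples of units $(x_1,\dots,x_n)\in R^n$ for which the elements
\[
x_{S_1}+\dots+x_{S_m}\qquad(m\ge1,\ \ S_1,\dots,S_m\subseteq[n]\text{ nonempty and pairwise disjoint})
\]
all have the same color.
\end{theorem}

Our overall plan is that of Alweiss. We first arrange that each sum has the color of its leading product, and then apply a Ramsey theorem to the products. We also take from \cite{alweiss} the device of adding $y$ to a product $ac$ by adding $yc^{-1}$ to $a$, and of securing each condition in advance against all later changes. As in \cite{hunter}, the final variables are products over consecutive blocks.

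The difference is in how the conditions are secured. The proofs in \cite{alweiss,hunter} multiply the variables by scalars and apply the polynomial van der Waerden theorem. This needs a large supply of scalars that commute with everything, and a division ring need not have one. For instance, the fraction field of $\overline{\F}_p[t;\mathrm{Frob}]$ has center $\F_p$. We instead let each variable range over a set of subset sums, and we only ever shrink this set. We remove the terms of a sum one at a time, starting with the last. The term being removed is then additive in its last variable, and nothing else in the condition depends on that variable. This makes the Hales--Jewett theorem sufficient. Scalars return only in Section~\ref{sec:interleaved}, where we extend the Alweiss--Hunter method to prove Theorem~\ref{thm:algebra}.

Our results have two limits. The ring $\Z$ does not have many units, so they do not contain the theorem of \cite{openai}, and we do not obtain generic solutions in $M_d(\Z)$. They also control $xy$ but not $yx$. We return to both points in Section~\ref{sec:open}.

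\section{Preliminaries}

Rings and algebras are associative and have an identity $1\neq0$. For sets of integers, $S<T$ means that every element of $S$ is less than every element of $T$. We begin by saying what general position means.

\begin{definition}
A \emph{family of small sets} in a ring $R$ is a family of subsets of $R$ with the following properties.
\begin{enumerate}
\item Subsets and finite unions of small sets are small, and $R$ is not small.
\item If $W$ is small, $u$ is a unit and $s\in R$, then $Wu+s$ is small.
\item The set of nonunits is small.
\end{enumerate}
A \emph{rule} $Z$ assigns a small set to every finite, possibly empty, sequence of units. A sequence of units $x_1,\dots,x_n$ \emph{avoids} $Z$ if $x_i\notin Z(x_{i+1},\dots,x_n)$ for every $i$.
\end{definition}

Such a family exists exactly when $R$ has many units. In that case one can take the sets that are covered by finitely many translates of the set of nonunits. Here is our main result in full.

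\begin{theorem}\label{thm:general}
Let $R$ be a ring with a family of small sets, let $Z$ be a rule, and let $\mathcal E$ be a finite set of additive maps $R\to R$. For every finite coloring of $R$ and every $n$, there are units $x_1,\dots,x_n$ avoiding $Z$ such that all the elements
\begin{equation}\label{eq:pattern}
x_{S_1}+f_2(x_{S_2})+\dots+f_m(x_{S_m})
\end{equation}
have the same color. Here $m\ge1$, the sets $S_1<\dots<S_m$ are nonempty subsets of $[n]$, and $f_2,\dots,f_m\in\mathcal E$.
\end{theorem}

The subset sums and subset products come from $\mathcal E=\{\mathrm{id}\}$. One can also put maps $y\mapsto uyv$, derivations or a transpose into $\mathcal E$.

A \emph{$k$-cube} is a vector $\ba=(a_1,\dots,a_k)\in R^k$. For nonempty $\gamma\subseteq[k]$ write $\ba(\gamma)=\sum_{l\in\gamma}a_l$, and let $\FS(\ba)$ be the set of all these sums. A \emph{subcube} of $\ba$ is a cube $(\ba(\gamma_1),\dots,\ba(\gamma_h))$ with $\gamma_1,\dots,\gamma_h$ nonempty and disjoint. Its sums lie in $\FS(\ba)$. We write $e_1,\dots,e_k$ for the standard basis vectors.

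\begin{lemma}\label{lem:start}
If $W$ is small and $F\subseteq R^k$ is finite, there is a $k$-cube $\ba$ such that $\FS(\ba+\bt)\cap W=\emptyset$ for every $\bt\in F$.
\end{lemma}

\begin{proof}
Choose $a_1,\dots,a_k$ in turn. Once $a_1,\dots,a_{l-1}$ are fixed, the conditions on the sums with $\max\gamma=l$ exclude $a_l$ from finitely many translates of $W$. These do not cover $R$.
\end{proof}

We use two classical results. The first is the multidimensional form of the Hales--Jewett theorem \cite{hj,grs}. The second follows by compactness from the finite unions form of Hindman's theorem \cite{fsum}.

\begin{theorem}[Hales--Jewett]
For all $r,m,k$ there is $H=H(r,m,k)$ with the following property. If $1\le|A|\le m$ and $A^H$ is $r$-colored, then there are disjoint nonempty $\gamma_1,\dots,\gamma_k\subseteq[H]$, and a choice of letters outside their union, such that all words which extend this choice and are constant on each $\gamma_i$ have the same color.
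\end{theorem}

\begin{theorem}[Finite unions]\label{thm:unions}
For all $r,n$ there is $N$ such that every $r$-coloring of the nonempty subsets of $[N]$ admits nonempty sets $B_1<\dots<B_n$ all of whose nonempty unions have the same color.
\end{theorem}

Let $V$ be an abelian group, let $\Phi$ be a finite set of additive maps $R\to V$, and let $\ba$ be an $H$-cube. Put
\[
\Sigma(\Phi,\ba)=\{\phi_1(a_1)+\dots+\phi_H(a_H):\phi_1,\dots,\phi_H\in\Phi\}.
\]
This set has at most $|\Phi|^H$ elements. We always apply the Hales--Jewett theorem through the following standard consequence.

\begin{lemma}\label{lem:shift}
Suppose that $\Phi$ contains the zero map, $|\Phi|\le m$, and $\ba$ is an $H(r,m,k)$-cube. For every $r$-coloring $\psi$ of $V$, there are $s\in\Sigma(\Phi,\ba)$ and a $k$-subcube $\by$ of $\ba$ such that
\[
\psi(s+\phi(y))=\psi(s)\qquad\text{for all }\phi\in\Phi,\ y\in\FS(\by).
\]
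\end{lemma}

\begin{proof}
Give the word $(\phi_1,\dots,\phi_H)\in\Phi^H$ the color $\psi(\sum_l\phi_l(a_l))$, and apply the Hales--Jewett theorem. Let $\by=(\ba(\gamma_1),\dots,\ba(\gamma_k))$. Let $s$ be the sum belonging to the word with the zero map on every $\gamma_i$. If we put $\phi$ instead on those $\gamma_i$ that make up $y$, the sum becomes $s+\phi(y)$.
\end{proof}

\section{The three-variable case of the main lemma}

The order of the choices is the main point of the proof, and it is easiest to see with three variables. The general proof does not depend on this section.

\begin{proposition}
Let $R$ be a ring with a family of small sets. For every $r$-coloring $\chi$ of $R$, there are units $a,b,c$ such that:
\begin{enumerate}
\item $b+c$ has the color of $b$;
\item $ab+c$ has the color of $ab$;
\item $a+b$, $a+c$, $a+bc$ and $a+b+c$ have the color of $a$.
\end{enumerate}
\end{proposition}

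\begin{proof}
We first obtain condition 1 for a whole cube of choices of each of $b$ and $c$. Given $k$, let $\Phi$ consist of the zero map and the maps $y\mapsto ye_l$ from $R$ to $R^k$. By Lemma~\ref{lem:start}, choose an $H(r^{2^k},k+1,k)$-cube $\bc'$ whose sums are units. Then choose a $k$-cube $\bb'$ such that the sums of $\bb'+\bs$ are units for every $\bs\in\Sigma(\Phi,\bc')$. Color $\bv\in R^k$ by the list of colors of the sums of $\bb'+\bv$. Lemma~\ref{lem:shift} gives $k$-cubes $\bb=\bb'+\bs$ and $\bc$ with
\[
\chi(b+c)=\chi(b)\qquad\text{for all }b\in\FS(\bb),\ c\in\FS(\bc).
\]

Keep only the first $H(r,2,1)$ coordinates of $\bb$, and let $B=\FS(\bb)$. Next we choose $c$, while $b$ is still undecided. Color $v\in R$ by the list of colors of
\[
a_0+v+t,\qquad a_0+v+t+b,\qquad (a_0+v+t)b\qquad(t\in B\cup\{0\},\ b\in B),
\]
where $a_0$ is a starting point. Use the zero map and the maps $y\mapsto y$, $y\mapsto by$ and $y\mapsto yb^{-1}$, for $b\in B$. The numbers of colors and of maps are bounded in terms of $r$. So if $k$ is large, Lemma~\ref{lem:shift} gives a shift $s$ and an element $c\in\FS(\bc)$ such that
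\[
\chi(a+c)=\chi(a+bc)=\chi(a),\qquad\chi(a+b+c)=\chi(a+b),\qquad\chi(ab+c)=\chi(ab)
\]
for every $b\in B$ and every $a=a_0+s+t$ with $t\in B\cup\{0\}$.

Finally apply Lemma~\ref{lem:shift} to the cube $\bb$, the zero and identity maps, and the coloring $v\mapsto\chi(a_0+s+v)$. This gives $t\in B\cup\{0\}$ and $b\in B$ such that $a=a_0+s+t$ satisfies $\chi(a+b)=\chi(a)$. The possible values of $s+t$ form a finite set that does not depend on $a_0$, so we can choose $a_0$ in advance to make $a$ a unit.
\end{proof}

\section{Statement and proof of the main lemma}

Fix $R$, its small sets, and $\mathcal E$. A \emph{transversal} of a sequence of cubes $\bx_1,\dots,\bx_N$ is a sequence $x_1,\dots,x_N$ with $x_i\in\FS(\bx_i)$ for each $i$.

\begin{proposition}\label{prop:main}
Let $\chi$ be an $r$-coloring of $R$ and let $Z$ be a rule. For all $N,k\ge1$ there are $k$-cubes $\bx_1,\dots,\bx_N$ such that every transversal consists of units, avoids $Z$, and satisfies
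\begin{equation}\label{eq:absorb}
\chi\bigl(x_{S_1}+f_2(x_{S_2})+\dots+f_m(x_{S_m})\bigr)=\chi(x_{S_1})
\end{equation}
for all nonempty $S_1<\dots<S_m$ in $[N]$ and all $f_2,\dots,f_m\in\mathcal E$.
\end{proposition}

\begin{proof}
We use induction on $N$, for all $k$ at once. The case $N=1$ is Lemma~\ref{lem:start}. Let $N\ge2$. We will start from large cubes in positions $2,\dots,N$. For $j=N,N-1,\dots,2$ we will then shift the cube in position $1$ and shrink the cube in position $j$.

\medskip\noindent\emph{The sizes.} For $j=2,\dots,N$, in increasing order, define
\begin{gather*}
b_j=(|\mathcal E|+2)^{j}\,2^{k_2+\dots+k_{j-1}},\qquad
m_j=k|\mathcal E|b_j^2+1,\qquad
t_j=\prod_{i=2}^{j-1}m_i^{k_i},\\
r_j=r^{2^kt_jb_j^2},\qquad k_j=H(r_j,m_j,k).
\end{gather*}
Apply the induction hypothesis with dimension $\max_jk_j$ and discard surplus coordinates. This gives $k_j$-cubes $\bx_j$, for $2\le j\le N$, that satisfy the proposition on the index set $\{2,\dots,N\}$.

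\medskip\noindent\emph{The possible shifts.} For $2\le j\le N$ we define two finite sets, letting $x_2,\dots,x_{j-1}$ run over all transversals of $\bx_2,\dots,\bx_{j-1}$.
\begin{itemize}
\item $C_j$ is the set of products $x_S$ with $S\subseteq\{2,\dots,j-1\}$, including the empty product.
\item $P_j$ is the set of sums $g_1(x_{U_1})+\dots+g_h(x_{U_h})$ with nonempty $U_1<\dots<U_h$ in $\{2,\dots,j-1\}$ and $g_i\in\mathcal E$, including the empty sum.
\end{itemize}
In such a sum each index is unused, continues the current product, or begins a new product with one of $|\mathcal E|$ maps. Hence $|C_j|,|P_j|\le b_j$. All elements of $C_j$ are units.

Let $\Phi_j$ consist of the zero map and the additive maps $R\to R^k$ given by
\[
y\longmapsto \bigl(f(dy)\,c^{-1}\bigr)e_l\qquad(c,d\in C_j,\ f\in\mathcal E,\ l\in[k]).
\]
Then $|\Phi_j|\le m_j$. Put
\[
\Sigma_j=\Sigma(\Phi_j,\bx_j),\qquad T_2=\{0\},\qquad T_{j+1}=T_j+\Sigma_j,
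\]
so that $|T_j|\le t_j$ for $j\le N$. The shift at stage $j$ will lie in $\Sigma_j$, and the total of all shifts made after it will lie in $T_j$. All these sets are defined from the original cubes and stay fixed from now on. Note that $C_j$, $P_j$, $\Phi_j$ and $T_j$ do not involve $\bx_j$.

\medskip\noindent\emph{The starting point.} Let $W$ be the union of the set of nonunits and the sets $Z(x_2,\dots,x_N)$, over all transversals of $\bx_2,\dots,\bx_N$. This set is small. By Lemma~\ref{lem:start}, choose a $k$-cube $\ba_{N+1}$ with
\begin{equation}\label{eq:generic}
\FS(\ba_{N+1}+\bt)\cap W=\emptyset\qquad\text{for all }\bt\in T_{N+1}.
\end{equation}

\medskip\noindent\emph{Stage $j$.} Suppose that $\ba_{j+1}$ has been chosen. Color $\bv\in R^k$ by the list
\[
\psi_j(\bv)=\Bigl(\chi\bigl((\ba_{j+1}+\bv+\bt)(\gamma)\,c+p\bigr)\Bigr)_{\bt\in T_j,\ \emptyset\ne\gamma\subseteq[k],\ c\in C_j,\ p\in P_j}.
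\]
This uses at most $r_j$ colors. By Lemma~\ref{lem:shift}, there are $\bs_j\in\Sigma_j$ and a $k$-subcube $\by_j$ of $\bx_j$ such that $\psi_j(\bs_j+\phi(y))=\psi_j(\bs_j)$ for all $\phi\in\Phi_j$ and $y\in\FS(\by_j)$. Put $\ba_j=\ba_{j+1}+\bs_j$.

If $l\in\gamma$, then adding $(f(dy)c^{-1})e_l$ to a cube $\ba$ adds $f(dy)$ to $\ba(\gamma)c$. Reading off one entry of $\psi_j$, we therefore get
\begin{equation}\label{eq:stage}
\chi\bigl((\ba_j+\bt)(\gamma)\,c+p+f(dy)\bigr)=\chi\bigl((\ba_j+\bt)(\gamma)\,c+p\bigr)
\end{equation}
for all $\bt\in T_j$, nonempty $\gamma\subseteq[k]$, $c,d\in C_j$, $p\in P_j$, $f\in\mathcal E$ and $y\in\FS(\by_j)$.

\medskip\noindent\emph{Verification.} We claim that the $k$-cubes $\ba_2,\by_2,\dots,\by_N$ are as required. Let $x_1,\dots,x_N$ be a transversal, with $x_1=\ba_2(\gamma)$. Then $x_2,\dots,x_N$ is also a transversal of the original cubes, so every condition that does not involve $x_1$ holds. Since $\ba_2-\ba_{N+1}\in T_{N+1}$, \eqref{eq:generic} shows that $x_1$ is a unit outside $Z(x_2,\dots,x_N)$.

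It remains to check \eqref{eq:absorb} when $1\in S_1$ and $m\ge2$. Let $j=\max S_m$, and put
\[
c=x_{S_1\setminus\{1\}},\qquad p=f_2(x_{S_2})+\dots+f_{m-1}(x_{S_{m-1}}),\qquad d=x_{S_m\setminus\{j\}}.
\]
These use only indices strictly between $1$ and $j$, so $c,d\in C_j$ and $p\in P_j$. Also $x_{S_1}=x_1c$ and $x_{S_m}=dx_j$, with no reordering of factors. Finally $\ba_2=\ba_j+\bt$, where $\bt=\bs_2+\dots+\bs_{j-1}\in T_j$. So \eqref{eq:stage}, with $f=f_m$ and $y=x_j$, says that deleting the last term from the sum in \eqref{eq:absorb} does not change its color. Doing this $m-1$ times proves \eqref{eq:absorb}.
\end{proof}

\section{Proof of main result}\label{sec:result}

We prove Theorem~\ref{thm:general} in three steps and deduce Theorem~\ref{thm:division} in a fourth. Let $\chi$ be the coloring, with $r$ colors, and take $N$ from Theorem~\ref{thm:unions}.

\medskip\noindent\textbf{Step I:} We enlarge the rule so that it passes to block products. For units $x_{i+1},\dots,x_N$, let
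\[
Z'(x_{i+1},\dots,x_N)=\bigcup Z(x_{A_1},\dots,x_{A_h})\,x_T^{-1}.
\]
The union is over all $h\ge0$ and all subsets $T<A_1<\dots<A_h$ of $\{i+1,\dots,N\}$, where only $T$ may be empty. It is a finite union of small sets. Apply Proposition~\ref{prop:main} with the rule $Z'$ and $k=1$. We obtain units $x_1,\dots,x_N$ that avoid $Z'$ and satisfy \eqref{eq:absorb}.

\medskip\noindent\textbf{Step II:} Color each nonempty $S\subseteq[N]$ by $\chi(x_S)$. Theorem~\ref{thm:unions} gives $B_1<\dots<B_n$ all of whose nonempty unions have one color, say red. Put $X_i=x_{B_i}$. If $b=\min B_i$, then $X_i=x_b\,x_{B_i\setminus\{b\}}$ and $x_b\notin Z'(x_{b+1},\dots,x_N)$. Hence $X_i\notin Z(X_{i+1},\dots,X_n)$, so the units $X_1,\dots,X_n$ avoid $Z$.

\medskip\noindent\textbf{Step III:} For nonempty $S\subseteq[n]$ let $B_S=\bigcup_{i\in S}B_i$. Because the blocks are consecutive, $X_S=x_{B_S}$, and $S<S'$ implies $B_S<B_{S'}$. By \eqref{eq:absorb}, each expression \eqref{eq:pattern} in $X_1,\dots,X_n$ has the color of $x_{B_{S_1}}$, which is red. This proves Theorem~\ref{thm:general}.

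\medskip\noindent\textbf{Step IV:} Let $D$ be an infinite division ring. Call a set small if it is covered by finitely many cosets of additive subgroups of infinite index. By Neumann's lemma \cite{neumann}, no group is a finite union of cosets of subgroups of infinite index, so $D$ is not small. The other axioms hold because right multiplication by a unit is an additive automorphism and $0$ is the only nonunit. Theorem~\ref{thm:general} with $\mathcal E=\{\mathrm{id}\}$ now gives the first assertion of Theorem~\ref{thm:division}.

Every proper division subring $C$ of $D$ has infinite additive index. This is clear if $C$ is finite, and otherwise $D/C$ is a nonzero vector space over the infinite division ring $C$. So if $D$ is not commutative, its center is small, and so is the centralizer of each noncentral element. Let $Z(y_1,\dots,y_h)$ be the union of the center and the centralizers of the noncentral $y_i$. In a sequence avoiding $Z$, no term is central, and hence no term commutes with a later one. This proves Theorem~\ref{thm:division}.\qed

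\medskip
Other choices of small sets give further consequences.

\begin{corollary}
Let $n\ge2$.
\begin{enumerate}
\item In every finite coloring of the real quaternions or of $M_d(\mathbb R)$, there are $x_1,\dots,x_n$ with monochromatic subset sums and ordered subset products whose real coordinates are jointly algebraically independent over $\Q$.
\item In every finite coloring of the algebraic units, there are $x_1,\dots,x_n$ whose subset sums and subset products are all algebraic units of the same color.
\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, call the Lebesgue null sets small. Let $Z(y_1,\dots,y_h)$ consist of the elements whose coordinates are algebraically dependent over the countable field generated by the coordinates of $y_1,\dots,y_h$.

For the second part, the ring of all algebraic integers has many units. Indeed, for a finite nonempty subset $F$, any root $a$ of $\prod_{s\in F}(X+s)-1$ makes every $a+s$ a unit. Give the nonunits a new color and apply Theorem~\ref{thm:general}.
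\end{proof}

\section{Interleaved products}\label{sec:interleaved}

Theorem~\ref{thm:general} does not cover a sum such as $x_1x_3+x_2$. To reach it we use scalars. Like Hunter \cite{hunter}, we scale all the variables after the first by a common factor. We treat the leading products in decreasing order of degree. This removes the restriction, in the case proved in \cite{hunter}, that the leading product have the least degree in the sum.

We need the following form of the polynomial van der Waerden theorem. It follows from the polynomial Hales--Jewett theorem \cite{bl}, applied to a long sequence in $K$ with nonzero subset sums.

\begin{theorem}\label{thm:pvdw}
Let $K$ be an infinite field and let $r,d_1,\dots,d_m$ be positive integers. There are finite sets $U\subseteq K^m$ and $\Lambda\subseteq K^\times$ such that every $r$-coloring of $K^m$ admits $u\in U$ and $\lambda\in\Lambda$ for which the points $u+\sum_{i\in I}\lambda^{d_i}e_i$, for $I\subseteq[m]$, all have the same color.
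\end{theorem}

Let $R$ be an algebra over an infinite field $K$, with a family of small sets. Fix a finite coloring $\chi$ and a rule $Z$. Call a sequence of units $x=(x_1,\dots,x_N)$ \emph{good} if it avoids $Z$ and
\[
\chi(x_{S_1}+\dots+x_{S_m})=\chi(x_{S_1})
\]
whenever $S_1,\dots,S_m\subseteq[N]$ are nonempty and disjoint, and $S_1$ contains the least element of their union.

\begin{proposition}\label{prop:interleaved}
For every $N$ and every finite $Q\subseteq K^\times$, there is $x\in R^N$ such that $qx=(qx_1,\dots,qx_N)$ is good for every $q\in Q$.
\end{proposition}

\begin{proof}
We use induction on $N$. For $N=1$ we need only avoid a small set. For $N\ge2$ write $x=(a,y)$, where $a\in R$ and $y=(y_2,\dots,y_N)$ is a sequence of units.

Say that an $R$-valued function $\rho$ of $y$ has \emph{degree} $e\in\Z$ if $\rho(\lambda y)=\lambda^e\rho(y)$ for all $\lambda\in K^\times$. For $d\ge0$, let $V_d$ be the set of finite sums of functions of degrees greater than $-d$. Let $G_d$ be the group of maps
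\[
(a,y)\longmapsto(\mu a+\sigma(y),\lambda y)\qquad(\mu,\lambda\in K^\times,\ \sigma\in V_d).
\]
Then $G_0\subseteq G_1\subseteq\cdots$. A \emph{$d$-condition} on $(a,y)$ is a statement
\[
\chi\bigl(q(a+\rho(y))y_T\bigr)=\chi(qa\,y_T),
\]
where $q\in K^\times$, $\rho\in V_d$, and $T\subseteq\{2,\dots,N\}$ has size $d$. We need two facts.

\medskip\noindent\emph{Fact A. If $g\in G_d$, then any $d$-condition on $g(a,y)$ follows from two $d$-conditions on $(a,y)$.}

Indeed, the two elements compared by the condition on $g(a,y)$ both have the form $q\mu\lambda^d(a+\rho'(y))y_T$ with $\rho'\in V_d$. It suffices to require that each has the color of $q\mu\lambda^da\,y_T$.

\medskip\noindent\emph{Fact B. For every finite set of $d$-conditions there is a finite $F\subseteq G_d$ such that, for every $(a,y)$, some $g\in F$ makes $g(a,y)$ satisfy all of them.}

To see this, choose functions $\rho_1,\dots,\rho_m$ such that every $\rho$ in the conditions equals $\sum_{i\in I}\rho_i$ for some $I\subseteq[m]$, and each $\rho_i$ has degree $d_i-d$ with $d_i\ge1$. Given $(a,y)$, color $u\in K^m$ by the list of colors of $q(a+\sum_iu_i\rho_i(y))y_T$, over the pairs $(q,T)$ in the conditions. Theorem~\ref{thm:pvdw} gives $u$ and $\lambda$ from finite sets that do not depend on $(a,y)$. Put
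\[
a'=\lambda^{-d}\Bigl(a+\sum_iu_i\rho_i(y)\Bigr),\qquad y'=\lambda y.
\]
For every $I\subseteq[m]$ we have
\[
q\Bigl(a'+\sum_{i\in I}\rho_i(y')\Bigr)y'_T=q\Bigl(a+\sum_iu_i\rho_i(y)+\sum_{i\in I}\lambda^{d_i}\rho_i(y)\Bigr)y_T,
\]
and the color of the right side does not depend on $I$. So $(a',y')$ satisfies the conditions, which proves Fact B.

\medskip
Now consider a requirement on $qx$ with $S_1=\{1\}\cup T$, and let $d=|T|$. It reads
\[
\chi\bigl(q^{d+1}a\,y_T+P(qy)\bigr)=\chi(q^{d+1}a\,y_T),\qquad P(y)=y_{S_2}+\dots+y_{S_m}.
\]
Every term of $P$ has positive degree, so $q^{-d-1}P(qy)y_T^{-1}$ lies in $V_d$. The requirement is therefore a $d$-condition. Let $\mathcal C_d$ be the finite set of $d$-conditions that arise in this way from $q\in Q$.

We claim that for each $d$ there is a finite $F_d\subseteq G_d$ such that every $(a,y)$ is moved by some member of $F_d$ to a point satisfying $\mathcal C_0,\dots,\mathcal C_d$. For $d=0$ this is Fact B. Suppose that $F_{d-1}$ has been found. Since $F_{d-1}\subseteq G_d$, Fact A gives finitely many $d$-conditions on a point which ensure that all its images under $F_{d-1}$ satisfy $\mathcal C_d$. Fact B gives a set $F$ for these conditions, and $F_d=\{g\circ g':g\in F_{d-1},\ g'\in F\}$ has the claimed property.

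The set $F_{N-1}$ has been fixed without choosing $a$ or $y$. By induction, choose $y$ so that $q\lambda y$ is good for every $q\in Q$ and every $\lambda$ occurring in $F_{N-1}$. Then choose $a$ so that, for every $q\in Q$ and every map in $F_{N-1}$, the element $q(\mu a+\sigma(y))$ is a unit outside $Z(q\lambda y)$. This excludes only a small set of $a$. For a suitable $g\in F_{N-1}$, the sequence $x=g(a,y)$ meets all the requirements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebra}]
Call a subset of $R$ small if it is not Zariski dense. The nonunits are the zeros of the determinant of left multiplication, so this is a family of small sets.

Let $f$ be a nonzero polynomial function on $R^n$. We must find a monochromatic tuple at which $f$ does not vanish. Given $y_{i+1},\dots,y_n$, if $f(\,\cdot\,,y_{i+1},\dots,y_n)$ is not identically zero, let $Z(y_{i+1},\dots,y_n)$ be the set of $y_i$ for which $f(\,\cdot\,,y_i,\dots,y_n)$ is identically zero. This is a proper closed set. In all other cases let $Z$ be empty. By descending induction on $i$, the function $f$ is nonzero at every $n$-tuple that avoids $Z$.

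Repeat Steps I and II of Section~\ref{sec:result}, using Proposition~\ref{prop:interleaved} with the rule $Z'$ and $Q=\{1\}$ in place of Proposition~\ref{prop:main}. The resulting units $X_i=x_{B_i}$ avoid $Z$. If $S_1,\dots,S_m$ are nonempty and disjoint, so are $B_{S_1},\dots,B_{S_m}$. Since $x$ is good, $X_{S_1}+\dots+X_{S_m}$ has the color of one of its terms, and all of these are red.
\end{proof}

\section{Discussion and open problems}\label{sec:open}

Some hypothesis on the ring is needed. Let $R=\F_2\oplus V$, where $V$ is an infinite vector space with $V^2=0$. Use one color for $0$, one for the rest of $V$, and one for the units. The sum of two units lies in $V$, and the product of two elements of $V$ is $0$. So $\{x,y,x+y,xy\}$ is monochromatic only when $x=y=0$.

On the other hand, \cite{openai} shows that having many units is not necessary. We used inverses to turn a shift of $x_1c$ into a shift of $x_1$. This is the obstacle to working over $\N$ that was identified in \cite{alweiss}, and we have not overcome it for noncommutative rings.

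\begin{question}
Let $d\ge2$. Does every finite coloring of $M_d(\Z)$ admit a Zariski dense set of pairs $(x,y)$ with $\{x,y,x+y,xy\}$ monochromatic? Does every finite coloring of the free ring $\Z\langle s,t\rangle$ admit such a pair with $xy\ne yx$?
\end{question}

The finite unions theorem gives us products in one order only.

\begin{question}
Does every finite coloring of the rational quaternions admit, for each $n$, pairwise noncommuting $x_1,\dots,x_n$ whose subset sums and subset products, taken in all orders, have the same color?
\end{question}

Finally, our treatment of interleaved products depends on central scalars, and we do not know whether it has to.

\begin{question}
Can $x_1x_3+x_2$ and $x_1x_2+x_3$ both be added to the pattern in Theorem~\ref{thm:division}, with pairwise noncommuting $x_i$, when the center of $D$ is finite?
\end{question}

\begin{thebibliography}{99}

\bibitem{alweiss} R. Alweiss, \emph{Monochromatic sums and products over $\Q$}, arXiv:2307.08901 (2023).

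\bibitem{bl} V. Bergelson and A. Leibman, \emph{Set-polynomials and polynomial extension of the Hales--Jewett theorem}, Ann. of Math. 150 (1999), 33--75.

\bibitem{bs} M. Bowen and M. Sabok, \emph{Monochromatic products and sums in the rationals}, arXiv:2210.12290 (2022).

\bibitem{grs} R. Graham, B. Rothschild and J. Spencer, \emph{Ramsey Theory}, 2nd ed., Wiley, 1990.

\bibitem{gs} B. Green and T. Sanders, \emph{Monochromatic sums and products}, Discrete Analysis 2016:5.

\bibitem{hj} A. Hales and R. Jewett, \emph{Regularity and positional games}, Trans. Amer. Math. Soc. 106 (1963), 222--229.

\bibitem{fsum} N. Hindman, \emph{Finite sums from sequences within cells of a partition of $N$}, J. Combin. Theory Ser. A 17 (1974), 1--11.

\bibitem{hindman} N. Hindman, \emph{Partitions and sums and products of integers}, Trans. Amer. Math. Soc. 247 (1979), 227--245.

\bibitem{pairwise} N. Hindman, \emph{Partitions and pairwise sums and products}, J. Combin. Theory Ser. A 37 (1984), 46--60.

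\bibitem{hunter} Z. Hunter, \emph{On a method of Alweiss}, arXiv:2308.10749 (2023).

\bibitem{moreira} J. Moreira, \emph{Monochromatic sums and products in $\N$}, Ann. of Math. 185 (2017), 1069--1090.

\bibitem{neumann} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.

\bibitem{openai} OpenAI, \emph{Monochromatic finite sums and products in the positive integers}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{schur} I. Schur, \emph{\"Uber die Kongruenz $x^m+y^m\equiv z^m \pmod p$}, Jahresber. Deutsch. Math.-Verein. 25 (1916), 114--117.

\bibitem{ty} T. Y. Tao and N. N. Y. Yang, \emph{Finding product and sum patterns in non-commutative settings}, arXiv:2404.19650 (2024).

\end{thebibliography}

\end{document}
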